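\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newcommand{\Amat}{{\bf A}}
\newcommand{\Dmat}{{\bf D}}
\newcommand{\Hmat}{{\bf H}}
\newcommand{\Imat}{{\bf I}}
\newcommand{\Wmat}{{\bf W}}
\newcommand{\av}{\boldsymbol{a}}
\newcommand{\cv}{\boldsymbol{c}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\pv}{\boldsymbol{p}}
\newcommand{\qv}{\boldsymbol{q}}
\newcommand{\sv}{\boldsymbol{s}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\omv}{\boldsymbol{\omega}}
\newcommand{\xt}{\tilde{\boldsymbol{x}}}
\newcommand{\xh}{\hat{\boldsymbol{x}}}
\newcommand{\ts}{^{\top}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\ex}{{\rm e}}
\DeclareMathOperator{\E}{E}
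\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Snapshot compressed sensing: a volume proof of the recovery bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In snapshot compressed sensing (CS), several frames are multiplied pixelwise by masks, and only their sum is recorded. Jalali and Yuan proved that, for Gaussian masks, least squares over the codebook of a low-rate compression code recovers the frames with nearly the distortion of the code. This paper gives a proof of their theorem in a few lines, with a better exponent. The proof uses no concentration inequality and no moment generating function. The masks that favor a wrong codeword form a cone, and the part of this cone inside the unit ball fits into an ellipsoid of exponentially small volume. The same determinant estimate also gives short proofs of their guarantees for noisy measurements and for two iterative algorithms.
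\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Problem statement}
Let $\xv\in\setR^{nB}$ be formed by stacking $B$ frames $\xv_1,\ldots,\xv_B$ of $n$ pixels each. A snapshot CS system records
\begin{equation}\label{eq:model}
\yv=\Hmat\xv+\zv=\sum_{i=1}^B\Dmat_i\xv_i+\zv,
\end{equation}
where $\Dmat_i=\diag(D_{i1},\ldots,D_{in})$ is the mask of frame $i$, $\Hmat=[\Dmat_1,\ldots,\Dmat_B]$, and $\zv\in\setR^n$ is noise. Throughout, the $D_{ij}$ are independent $\Nc(0,1)$ variables. The task is to estimate $\xv$ from $\yv$ and $\Hmat$. Applications to video and hyperspectral imaging are surveyed in \cite{YBK}.

The basic guarantee for this model is the main theorem of Jalali and Yuan \cite[Theorem 1]{JY}. It bounds the error of the codeword that best fits $\yv$ in terms of the rate and the distortion of a compression code. Our aim is to prove that theorem as simply as possible.

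\subsection{Contributions of this paper}
The proof in \cite{JY} shows that the residual of every codeword is close to its mean. It computes sub-Gaussian and sub-exponential norms, applies a Bernstein inequality to each tail, and combines two uniform deviation events.

We never estimate a residual. Whether one codeword fits better than another depends only on the sign of a quadratic form in the masks, and hence only on the direction of the mask vector. The probability of a wrong sign is therefore a fraction of the volume of a ball, and we bound it by the volume of one ellipsoid. The whole argument is Lemma~\ref{lem:det} and Section~\ref{sec:proof-main}. Its only analytic ingredient is $\ln(1+w)\ge w-w^2$ for $|w|\le 1/2$.

As a by-product, we obtain the other four theorems of \cite{JY}. Three of them concern iterative algorithms and are proved there by a contraction analysis. That analysis can be dropped: with the probability claimed in \cite{JY}, every iterate from the first onward already has the final accuracy.

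\subsection{Related work}
Least squares over a codebook was introduced for dense sensing matrices by Jalali and Maleki \cite{JM}, under the name compressible signal pursuit (CSP). From \cite{JM,JY} we keep the comparison with the compressed version of $\xv$ and the union bound over codewords. Zhao and Jalali \cite{ZJ1,ZJ2} extended the snapshot theory to binary masks. The proof for independent masks in \cite{ZJ1} again uses an upper and a lower deviation event, with Hoeffding's inequality in place of Bernstein's. For Gaussian masks, the proof in \cite{JY} can be shortened by quoting the weighted chi-square bounds of Laurent and Massart \cite{LM}, but the two tail estimates then sit inside the citation.

The ideas we use have classical precedents. Enclosing part of a cone in a body of known volume is how Ball \cite{Ball} and Tkocz \cite{Tkocz} bound the measure of a spherical cap; their enclosing body is a ball. Dasgupta and Gupta \cite{DG} reduce the Johnson--Lindenstrauss lemma to the sign of a Gaussian quadratic form. Determinant bounds on pairwise error probabilities are standard for fading channels \cite{TSC}. Our volume ratio has the same value as the Chernoff bound for the quadratic form, and Lemma~\ref{lem:tail}, which is used only for the by-products, is a standard bound of that kind \cite{LM,Bechar}. The accuracy of one linear step followed by a projection is known for dense Gaussian measurements \cite{PVY}. We are not aware of an earlier use of the volume argument, or of the one-step argument, in snapshot CS.

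\subsection{Notation}
Bold letters stand for vectors and matrices, $\|\cdot\|$ is the Euclidean norm, and ${\bf 1}$ is the all-ones vector in $\setR^n$. For a multi-frame vector $\uv$, we write $\uv_{(j)}=(u_{1j},\ldots,u_{Bj})\ts$ for its values at pixel $j$, and $\|\uv\|_*=\max_j\|\uv_{(j)}\|$. The mask entries $D_{ij}$ are collected in a vector $\hv\in\setR^{nB}$, so that
\begin{equation}\label{eq:pixel}
(\Hmat\uv)_j=\langle\hv_{(j)},\uv_{(j)}\rangle,\qquad j=1,\ldots,n.
\end{equation}

\subsection{Paper organization}
Section~\ref{sec:csp} states the main theorem and its noisy version. Section~\ref{sec:iter} treats the iterative algorithms. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:end} concludes. The appendix shows that the codewords must be assumed bounded.

\section{Data compression for snapshot CS}\label{sec:csp}

\subsection{Data compression}
Let $\Qc\subset\setR^{nB}$ be a compact class of signals, and let
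\[
d(\xv,\xv')=\frac{1}{nB}\|\xv-\xv'\|^2 .
\]
A compression code of rate $r$ and distortion $\delta$ for $\Qc$ has a codebook $\Cc\subset\setR^{nB}$ with $|\Cc|\le 2^{nBr}$. It assigns to each $\xv\in\Qc$ a codeword $\xt\in\Cc$ with $d(\xv,\xt)\le\delta$. We fix such a code and a signal $\xv\in\Qc$ for the rest of the paper, and work under the following assumption.

\begin{assumption}\label{as:cube}
Signals and codewords lie in the cube $[-\rho/2,\rho/2]^{nB}$, where $\rho>0$.
\end{assumption}

This is the setting of \cite{JY}. The bound is stated there for signals, and the proof applies it to codewords as well, in the estimate $|x_{ij}-c_{ij}|\le\rho/2+\rho/2$. Clipping the codewords enforces it without increasing the rate or the distortion. Without it the theorem is false; see the appendix.

\subsection{Compression-based recovery}
A CSP estimate is any minimizer
\begin{equation}\label{eq:csp}
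\xh\in\arg\min_{\cv\in\Cc}\|\yv-\Hmat\cv\|^2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\yv=\Hmat\xv$ and $\epsilon>0$. With probability larger than $1-2^{nBr}\ex^{-n\epsilon^2/16}$, every solution of \eqref{eq:csp} satisfies
\[
\frac{1}{nB}\|\xv-\xh\|^2\le\delta+\rho^2\epsilon .
\]
\end{theorem}

The proof is in Section~\ref{sec:proof-main}. Theorem 1 of \cite{JY} has the same conclusion, for $\epsilon\le 2K$ with $K=8/3$, and with the larger failure probability $2^{nBr+1}\ex^{-n\epsilon^2/(16K^2)}$. It is thus contained in Theorem~\ref{thm:main}.

The next result allows bounded noise.

\begin{theorem}\label{thm:noisy}
Let $\yv=\Hmat\xv+\zv$ with $\|\zv\|\le\sqrt n\,\sigma_z$, and let $\epsilon>0$. With probability at least $1-2^{nBr}\ex^{-n\epsilon^4/16}$, every solution of \eqref{eq:csp} satisfies
\[
\frac{1}{\sqrt{nB}}\|\xv-\xh\|\le\sqrt\delta+\rho\epsilon+\frac{2\sigma_z}{\sqrt B}.
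\]
\end{theorem}

The proof is in Section~\ref{sec:proof-noisy}. This gives Theorem 2 of \cite{JY}, whose failure probability is $2^{nBr+1}\ex^{-n\epsilon^4/(64K^2)}$. (The first term is misprinted there as $\sqrt{\delta}/\sqrt{nB}$; the accompanying proof gives $\sqrt\delta$.)

\section{Efficient compression-based snapshot CS}\label{sec:iter}
To avoid the search in \eqref{eq:csp}, Jalali and Yuan proposed compression-based projected gradient descent (CbPGD) and compression-based generalized alternating projection (CbGAP). In the form analyzed in \cite{JY}, both start from $\xv^0={\bf 0}$ and iterate
\begin{equation}\label{eq:iter}
\sv^{t+1}=\xv^t+\Hmat\ts\Wmat(\yv-\Hmat\xv^t),\qquad
\xv^{t+1}\in\arg\min_{\cv\in\Cc}\|\sv^{t+1}-\cv\|,
\end{equation}
with $\Wmat=\Imat$ for CbPGD and $\Wmat=B(\Hmat\Hmat\ts)^{-1}$ for CbGAP.

\begin{theorem}\label{thm:iter}
Let $\zv\sim\Nc({\bf 0},\sigma^2\Imat)$ be independent of the masks. Consider CbPGD with $\sigma\ge0$, or CbGAP with $\sigma=0$. For $0<\epsilon\le4$, with probability larger than $1-2^{2nBr}\ex^{-n\epsilon^2/64}$,
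\begin{equation}\label{eq:iterbound}
d(\xv,\xv^t)\le\delta+\rho\epsilon\sqrt{\rho^2+\sigma^2/B}\qquad\text{for all }t\ge1 .
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof-iter}. To compare with \cite{JY}, put $e_t=\|\xv^t-\xt\|/\sqrt{nB}$.

\begin{corollary}\label{cor:iter}
In the setting of Theorem~\ref{thm:iter}, let $\delta>0$ and $\epsilon_z>0$.
\begin{itemize}
\item[i)] If $\sigma=0$, then $\sup_{t\ge1}e_t\le4\sqrt\delta$ with probability larger than $1-2^{2nBr}\ex^{-n\delta^2/\rho^4}$.
\item[ii)] For CbPGD, $\sup_{t\ge1}e_t\le4\sqrt\delta+2\epsilon_z\sigma/\sqrt B$ with probability larger than
\[
1-2^{2nBr}\big(\ex^{-n\delta^2/\rho^4}+\ex^{-n\epsilon_z^2\delta/\rho^2}\big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Since $e_t\le\rho$ always holds, we may assume $4\sqrt\delta<\rho$, so that $8\delta/\rho^2<1$. For i), take $\epsilon=8\delta/\rho^2$, which gives $d(\xv,\xv^t)\le9\delta$. For ii), take $\epsilon=8\min\{\delta/\rho^2,\epsilon_z\sqrt\delta/\rho\}$, which gives
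\[
d(\xv,\xv^t)\le9\delta+8\sqrt\delta\,\frac{\epsilon_z\sigma}{\sqrt B}\le\Big(3\sqrt\delta+\frac{2\epsilon_z\sigma}{\sqrt B}\Big)^2 .
\]
In both cases, finish with $e_t\le\sqrt{d(\xv,\xv^t)}+\sqrt\delta$.
\end{proof}

Theorems 3--5 of \cite{JY} bound $e_{t+1}$, when $e_t>\sqrt\delta$, by the same quantities plus $2\lambda e_t$, where $0<\lambda<1/2$. Their failure probabilities include the term $2^{2nBr}\ex^{-(3/16)^2n\delta^2/\rho^4}$ for CbPGD, the further term $2^{2nBr}\ex^{-(3/16)^2n\epsilon_z^2\delta/\rho^2}$ under noise, and the term $2^{4nBr}\ex^{-\lambda^2n\delta^2/(2B\rho^4)}$ for CbGAP. These exceed the corresponding terms above, and for $\delta=0$ the statements are vacuous. Corollary~\ref{cor:iter} therefore implies all three theorems.

\section{Proofs of the main results}\label{sec:proofs}
Dividing signals, codewords and noise by $\rho\sqrt B$, we may assume that $B\rho^2=1$. The difference $\uv$ of any two points of the cube then satisfies $\|\uv\|_*\le1$. We begin with a fact from linear algebra.

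\begin{lemma}\label{lem:det}
Let $\|\uv\|_*,\|\vv\|_*\le1$. There is a symmetric matrix $\Amat$ with $\tr\Amat=\|\vv\|^2-\|\uv\|^2$ such that
$\|\Hmat\vv\|^2-\|\Hmat\uv\|^2=\hv\ts\Amat\hv$ for all $\hv$. For $0\le\gamma\le1/2$, the matrix $\Imat+\gamma\Amat$ is positive definite, and
\[
\ln\det(\Imat+\gamma\Amat)\ge\gamma\tr\Amat-2n\gamma^2 .
\]
\end{lemma}

\begin{proof}
Order the coordinates by pixel. By \eqref{eq:pixel}, we can take $\Amat$ block diagonal, with the $n$ blocks $\vv_{(j)}\vv_{(j)}\ts-\uv_{(j)}\uv_{(j)}\ts$. Each block has rank at most two and lies between $-\Imat$ and $\Imat$. So $\gamma\Amat$ has at most $2n$ nonzero eigenvalues $w$, all in $[-\gamma,\gamma]$. Sum $\ln(1+w)\ge w-w^2\ge w-\gamma^2$ over them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
\begin{proof}
We may assume $\epsilon<1$, since $d\le\rho^2$ on the cube. Rescaling $\hv$ multiplies all the costs $\|\Hmat(\xv-\cv)\|^2$ by the same factor. The minimizers thus depend only on the direction of $\hv$, which is uniform. So we may draw $\hv$ uniformly from the unit ball of $\setR^{nB}$.

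Fix a codeword $\cv$ with $d(\xv,\cv)>\delta+\rho^2\epsilon$. Apply Lemma~\ref{lem:det} with $\uv=\xv-\xt$, $\vv=\xv-\cv$ and $\gamma=\epsilon/4$, and note that $\tr\Amat>n\epsilon$. If $\cv$ is a minimizer, it costs no more than $\xt$. Then $\hv\ts\Amat\hv\le0$, and hence
\[
\hv\ts(\Imat+\gamma\Amat)\hv\le\|\hv\|^2\le1 .
\]
This places $\hv$ in an ellipsoid whose volume, relative to that of the unit ball, is
\[
\det(\Imat+\gamma\Amat)^{-1/2}\le\ex^{-\gamma n\epsilon/2+n\gamma^2}=\ex^{-n\epsilon^2/16}.
\]
There are fewer than $2^{nBr}$ such codewords, because $\xt$ is not one of them. Adding up the volumes proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noisy}}\label{sec:proof-noisy}
The events in the remaining proofs are not cones, so we now read the determinant as a Gaussian integral. Like Lemma~\ref{lem:det}, the next lemma holds for any number of frames.

\begin{lemma}\label{lem:tail}
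Let $\|\uv\|_*,\|\vv\|_*\le1$ and $X=\|\Hmat\vv\|^2-\|\Hmat\uv\|^2$. Then $\E X=\|\vv\|^2-\|\uv\|^2$ and, for $0<\epsilon\le2$,
\[
\Pr(X\le\E X-n\epsilon)\le\ex^{-n\epsilon^2/16}.
\]
The same holds with $X$ replaced by any conditional expectation of $X$.
\end{lemma}

\begin{proof}
Let $\gamma=\epsilon/4$. As $\hv$ is standard normal, $\E X=\tr\Amat$ and $\E\ex^{-\gamma X/2}=\det(\Imat+\gamma\Amat)^{-1/2}$. Lemma~\ref{lem:det} gives $\E\ex^{-\gamma(X-\E X)/2}\le\ex^{n\gamma^2}$. By Jensen's inequality, this bound passes to conditional expectations of $X$. Markov's inequality now bounds the probability by $\ex^{n\gamma^2-\gamma n\epsilon/2}=\ex^{-n\epsilon^2/16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
Again we may assume $\epsilon<1$. Let $\uv=\xv-\xt$ and $\tau=(\|\uv\|^2+n\epsilon^2)^{1/2}$. Apply Lemma~\ref{lem:tail}, with $\epsilon^2$ in place of $\epsilon$, to $\vv={\bf 0}$ and to $\vv=\xv-\cv$ for each codeword $\cv\ne\xt$. Outside an event of probability at most $|\Cc|\ex^{-n\epsilon^4/16}$, all these vectors satisfy
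\begin{equation}\label{eq:compare}
\|\vv\|^2\le\tau^2+\|\Hmat\vv\|^2-\|\Hmat\uv\|^2 ,
\end{equation}
and so, trivially, does $\vv=\uv$. The case $\vv={\bf 0}$ says that $\|\Hmat\uv\|\le\tau$. For $\vv=\xv-\xh$, optimality gives $\|\Hmat\vv+\zv\|\le\|\Hmat\uv+\zv\|$, so $\|\Hmat\vv\|\le\|\Hmat\uv\|+2\|\zv\|$. Then \eqref{eq:compare} yields
\[
\|\xv-\xh\|^2\le\tau^2+4\tau\|\zv\|+4\|\zv\|^2=(\tau+2\|\zv\|)^2 .
\]
The theorem follows, since $\tau\le\sqrt{nB}\,(\sqrt\delta+\rho\epsilon)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iter}}\label{sec:proof-iter}
\begin{proof}
Let $\kappa=\sqrt{1+\sigma^2}$. Fix a point $\av\in\Cc\cup\{{\bf 0}\}$ and a codeword $\cv$ that violates \eqref{eq:iterbound}, that is, $\|\xv-\cv\|^2>nB\delta+\kappa n\epsilon$. There are at most $(|\Cc|+1)(|\Cc|-1)<2^{2nBr}$ such pairs. Put $\sv=\av+\Hmat\ts\Wmat(\yv-\Hmat\av)$. A step of \eqref{eq:iter} can lead from $\av$ to $\cv$ only if
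\[
Y\triangleq\|\sv-\cv\|^2-\|\sv-\xt\|^2=2\langle\sv,\xt-\cv\rangle+\|\cv\|^2-\|\xt\|^2
\]
is nonpositive. It therefore suffices to show that $\Pr(Y\le0)\le\ex^{-n\epsilon^2/64}$.

For CbPGD, $\E[\Hmat\ts\Hmat]=\Imat$ and $\E[\Hmat\ts\zv]={\bf 0}$, so $\E\sv=\xv$. Since $Y$ is affine in $\sv$,
\[
\E Y=\|\xv-\cv\|^2-\|\xv-\xt\|^2>\kappa n\epsilon .
\]
Treat the noise as one more frame: write $\zv=\sigma\Dmat_{B+1}{\bf 1}$ with an independent Gaussian mask $\Dmat_{B+1}$. Let $\Hmat'=[\Hmat,\Dmat_{B+1}]$, $\pv=\kappa^{-1}(\xv-\av,\sigma{\bf 1})$ and $\qv=(\xt-\cv,{\bf 0})$. Then $\|\pv\|_*,\|\qv\|_*\le1$, and $Y$ equals a constant plus $2\kappa X$, where
\[
X=\langle\Hmat'\pv,\Hmat'\qv\rangle=\Big\|\Hmat'\frac{\pv+\qv}{2}\Big\|^2-\Big\|\Hmat'\frac{\pv-\qv}{2}\Big\|^2 .
\]
Thus $Y\le0$ forces $X\le\E X-n\epsilon/2$. By Lemma~\ref{lem:tail}, this has probability at most $\ex^{-n\epsilon^2/64}$.

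For CbGAP, $\sigma=0$ and we omit the extra frame. Write $\hv_{(j)}=\sqrt{R_j}\,\omv_j$ with $\|\omv_j\|=1$. Then $\Hmat\Hmat\ts=\diag(R_1,\ldots,R_n)$ and
\[
X=\sum_{j=1}^nR_j\langle\omv_j,\pv_{(j)}\rangle\langle\omv_j,\qv_{(j)}\rangle .
\]
The only effect of $\Wmat=B(\Hmat\Hmat\ts)^{-1}$ on $Y$ is to replace each $R_j$ in this sum by $B$. The $R_j$ have mean $B$ and are independent of the directions $\omv_1,\ldots,\omv_n$. So $X$ is replaced by $\E[X\mid\omv_1,\ldots,\omv_n]$, the mean of $Y$ is unchanged, and Lemma~\ref{lem:tail} gives the same bound.
\end{proof}

\section{Conclusions}\label{sec:end}
The recovery theorem of Jalali and Yuan follows from a covering argument: within the unit ball, the masks on which CSP fails lie in fewer than $2^{nBr}$ ellipsoids, each of relative volume at most $\ex^{-n\epsilon^2/16}$. The same determinant accounts for their other guarantees. For the iterative algorithms, those guarantees are already met after one step, so explaining the gains from further iterations observed in \cite{JY} calls for a finer analysis.

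\appendices
\section{Why the codewords must be bounded}
Take $B=1$, $\rho=2$ and $\Qc=\{{\bf 0},{\bf 1}\}$. Represent ${\bf 1}$ by itself and ${\bf 0}$ by $(\sqrt n/2,0,\ldots,0)\ts$, which lies outside the cube for $n>4$. This code has $2^{nr}=2$ and $\delta=1/4$.

For $\xv={\bf 0}$, the two codewords cost $\sum_jD_{1j}^2$ and $nD_{11}^2/4$. By the law of large numbers, the probability that $\xh={\bf 1}$ tends to $\Pr(|D_{11}|>2)>0$ as $n\to\infty$. On that event $d(\xv,\xh)=1$, which exceeds $\delta+\rho^2\epsilon=3/4$ for $\epsilon=1/8$. The failure probabilities in Theorem~\ref{thm:main} and in \cite[Theorem 1]{JY} both tend to zero here. Hence neither statement holds if only the signals are assumed bounded.

\end{document}
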